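\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\title[Extremal metrics that are not locally maximal]
{Extremal metrics that are not locally maximal:
flat tori and minimal surfaces in the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem*{Theorem}{Theorem}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\begin{abstract}
We ask which extremal metrics for eigenvalues of the Laplace-Beltrami
operator are local maxima among all metrics. Infinitely many flat tori
are extremal. We prove that only finitely many of them are locally
maximal for any eigenvalue, and at most two with multiplicity six.
We also prove that, on every closed surface and for every index, a
locally maximal eigenvalue has multiplicity at least five, except for
the first eigenvalue of the round sphere. In particular, no Lawson
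tau-surface is locally maximal.
\end{abstract}
\maketitle

\section*{Introduction}

Let $g$ be a smooth Riemannian metric on a closed connected surface $M.$
We write
$$
0=\lambda_0(M,g)<\lambda_1(M,g)\leqslant\lambda_2(M,g)\leqslant\dots
$$
for the spectrum of its Laplace-Beltrami operator $\Delta,$ and
$$
\Lambda_k(M,g)=\lambda_k(M,g)\Area(M,g)
$$
for the scale-invariant eigenvalues. The supremum of $\Lambda_k(M,g)$
over all metrics has been found in the following cases.

\begin{itemize}
\item[$\mathbb{S}^2$] It equals $8\pi k.$ This is due to
Hersch~\cite{Hersch} for $k=1,$ and to Karpukhin, Nadirashvili, Penskoi
and Polterovich~\cite{KNPP} in general.
\item[$\mathbb{R}P^2$] It equals $4\pi(2k+1).$ This is due to Li and
Yau~\cite{LiYau} for $k=1,$ and to Karpukhin~\cite{K21} in general.
\item[$\mathbb{T}^2$] Nadirashvili~\cite{Nad} proved in 1996 that for
$k=1$ it equals $8\pi^2/\sqrt3,$ the value on the equilateral flat
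torus. Pigazzini~\cite{Pig} proved in 2026 that for $k=2$ it equals
$8\pi^2/\sqrt3+8\pi.$
\item[$\mathbb{K}$] For $k=1$ it is attained on a bipolar Lawson
surface in $\mathbb{S}^4,$ see~\cite{JNP,EGJ}.
\item[$\Sigma_2$] In genus two and for $k=1$ it equals $16\pi,$
see~\cite{NS}.
\end{itemize}

Kao, Lai and Osting~\cite{KLO} conjectured in 2017 that the supremum on
the torus is $8\pi^2/\sqrt3+8\pi(k-1)$ for all $k.$ An estimate of
Kang~\cite{Kang} gives this bound in conformal classes that are long
compared with $k.$ We do not prove the conjecture here. Our results
concern the weaker, local question described next.

Extremal metrics, that is, critical points of $\Lambda_k,$ are
plentiful, since every minimal surface in a sphere carries
one~\cite{EI}. Penskoi~\cite{Pen} found the index $k$ for the Lawson
tau-surfaces in $\mathbb{S}^3.$ Karpukhin~\cite{K13} showed in 2013 that
the extremal families then known contain no new global maxima, by
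comparing their values with those of degenerating metrics. Such a
comparison says nothing about nearby metrics.

\begin{Definition}
A metric $g$ is locally maximal for $\Lambda_k$ if
$\Lambda_k(M,g')\leqslant\Lambda_k(M,g)$ for all metrics $g'$ in a
$C^\infty$-neighbourhood of $g.$
\end{Definition}

There is a natural infinite family of candidates. For $q\geqslant1$ let
$T_q$ be the flat torus of modulus $\frac12+i\sqrt{q^2-\frac14},$ so
that $T_1$ is equilateral. It is shown in~\cite{KLO} that $T_q$ is a
local maximum of $\Lambda_{2q-1}$ among flat tori. The corresponding
eigenvalue has multiplicity six.

Our main result is the following.

\begin{Theorem}
Let $g$ be locally maximal for $\Lambda_k$ on a closed surface $M,$
where $k\geqslant1,$ and let $\nu$ be the multiplicity of
$\lambda_k(M,g).$
\begin{enumerate}
\item We have $\nu\geqslant5,$ unless $(M,g)$ is a round sphere and
$k\leqslant3.$ In particular, no Lawson torus and no Lawson Klein bottle
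is locally maximal for the eigenvalue for which its immersion makes it
extremal.
\item If $(M,g)$ is a flat torus, then
$$
\nu\geqslant\sqrt{\lambda_k(M,g)/\lambda_1(M,g)}.
$$
Up to isometry and scaling, there are only finitely many pairs $(g,k)$
in which $g$ is a flat metric on the torus that is locally maximal for
$\Lambda_k.$
\item If $(M,g)$ is a flat torus and $\nu=6,$ then, up to scaling,
either it is $T_1$ and $\lambda_k=\lambda_1,$ or it is $T_2$ and
$\lambda_k=\lambda_3.$ In particular, $T_q$ is not locally maximal for
$\Lambda_{2q-1}$ when $q\geqslant3.$
\end{enumerate}
\end{Theorem}

The number five in (1) is sharp, as the maximizers of $\Lambda_1$ on
$\mathbb{R}P^2$ and $\mathbb{K}$ show. The finiteness in (2) is
effective, see inequality~\eqref{effective}. We do not decide whether
$T_2$ is locally maximal, or whether flat local maxima with
$\nu\geqslant8$ exist.

Second-order perturbation of flat tori was used recently by Karpukhin to
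show that a flat metric need not maximize $\Lambda_1$ in its conformal
class; see Narita~\cite{Narita} for an account and an extension to
higher dimensions. Our Proposition~\ref{second} is a computation of the
same kind. The new step is Proposition~\ref{cover}, which combines these
second variations with the first variation of the conformal class. It
shows that a certain rational function is negative on exactly half of
an interval, but at none of a prescribed set of squares. This requires
many lattice points on a circle, which conflicts with the classical
bound of Jarn\'{\i}k~\cite{Jarnik}.

Part (1) rests on an explicit deformation by the rotated shape operator,
which is the direction of Lawson's associated family~\cite{Lawson}. The
role of conformal deformations in the second variation of minimal
surfaces was studied by Ejiri and Micallef~\cite{EM}.

\section{Locally maximal metrics and minimal immersions}

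For an eigenvalue $\lambda$ let $N(\lambda)$ be the number of
eigenvalues smaller than $\lambda,$ counted with multiplicity and
including $\lambda_0.$ Thus $N(\lambda)$ is the first index at which
$\lambda$ occurs.

\begin{Proposition}\label{lowest}
If $g$ is locally maximal for $\Lambda_k,$ then it is locally maximal
for $\Lambda_j,$ where $j=N(\lambda_k(M,g)).$
\end{Proposition}

\noindent{\bf Proof.} The inequality $\Lambda_j\leqslant\Lambda_k$ holds
for all metrics and is an equality at $g.$ $\Box$

A locally maximal metric is extremal. We therefore have the following
result of Nadirashvili~\cite{Nad} and El~Soufi and Ilias~\cite{EI},
which uses Takahashi's theorem~\cite{Tak}.

\begin{Proposition}\label{immersion}
Let $g$ be locally maximal for $\Lambda_k$ and scaled so that
$\lambda_k(M,g)=2.$ Then there are linearly independent eigenfunctions
$\Phi^0,\dots,\Phi^d$ with eigenvalue $2$ such that
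$\Phi=(\Phi^0,\dots,\Phi^d)$ is an isometric minimal immersion of
$(M,g)$ into the unit sphere $\mathbb{S}^d.$
\end{Proposition}

\section{Deformation of a minimal surface in the three-sphere}

Let $\Phi:(M,g)\to\mathbb{S}^3\subset\mathbb{R}^4$ be an isometric
minimal immersion. Choose a local orientation of $M$ and let $J$ be the
corresponding rotation by $\pi/2.$ Let $n$ be the unit normal for which
$(\Phi,d\Phi(e),d\Phi(Je),n)$ is a positive basis of $\mathbb{R}^4.$ The
shape operator $S$ is defined by $dn=-d\Phi\circ S,$ and its eigenvalues
are $\pm\kappa.$ Put
$$
B=JS.
$$
Reversing the orientation changes the signs of both $J$ and $S.$ Hence
$B$ is defined globally, also when $M$ is not orientable. Since $S$ is
symmetric and trace-free, it anticommutes with $J.$ It follows that $B$
is symmetric and trace-free, and that $B^2=\kappa^2I,$ where
$\kappa^2=\frac12\tr S^2$ is smooth.

\begin{Proposition}\label{stress}
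For every coordinate function $\Phi^a$ and every $f\in H^1(M),$
$$
\int_M\langle B\nabla\Phi^a,\nabla f\rangle\,dA=0.
$$
\end{Proposition}

\noindent{\bf Proof.} Locally $\nabla n^a=-S\nabla\Phi^a,$ so that
$B\nabla\Phi^a=-J\nabla n^a.$ A rotated gradient has zero divergence.
$\Box$

For small $t$ we define a metric $g_t$ by
$$
g_t(X,Y)=\sqrt{1-t^2\kappa^2}\;g\big((I+tB)^{-1}X,Y\big).
$$
Since $\det(I+tB)=1-t^2\kappa^2,$ it has the same area element as $g,$
and
\begin{equation}\label{gradient}
|df|^2_{g_t}=
\frac{\langle(I+tB)\nabla f,\nabla f\rangle}{\sqrt{1-t^2\kappa^2}}.
\end{equation}

\begin{Proposition}\label{ascent}
Suppose that $\Phi$ is not totally geodesic and that the eigenvalue $2$
of $(M,g)$ has multiplicity four. Let $j=N(2).$ Then
$\Lambda_j(M,g_t)>\Lambda_j(M,g)$ for all small $t\ne0.$
\end{Proposition}

\noindent{\bf Proof.} The four coordinate functions are linearly
independent, so they span the eigenspace $E$ of the eigenvalue $2.$ Let
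$E_+\subset H^1(M)$ be the closed span of the eigenfunctions with larger
eigenvalues. Consider the quadratic form
$$
Q_t(f)=\int_M\big(\langle(I+tB)\nabla f,\nabla f\rangle-2f^2\big)\,dA.
$$
On $E_+$ the form $Q_0$ is bounded below by a positive multiple of
$\|f\|^2_{H^1}.$ The same is then true of $Q_t$ for small $t.$ By
Proposition~\ref{stress}, the space $E$ lies in the kernel of $Q_t$ for
every $t.$

Let $f=f_0+f_+$ with $f_0\in E$ and $f_+\in E_+.$
Formula~\eqref{gradient} gives
\begin{multline*}
\int_M\big(|df|^2_{g_t}-2f^2\big)\,dA\\
=Q_t(f_+)+\int_M\left(\frac{1}{\sqrt{1-t^2\kappa^2}}-1\right)
\langle(I+tB)\nabla f,\nabla f\rangle\,dA.
\end{multline*}
Both terms on the right are non-negative. Suppose that both vanish and
$t\ne0.$ Then $f=f_0,$ and $\nabla f=0$ on the non-empty open set
$\{\kappa\ne0\}.$ On this set $f=\frac12\Delta f=0,$ and so $f\equiv0$
by unique continuation.

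The infimum of the Rayleigh quotient of $g_t$ over $E\oplus E_+$ is
attained, and we have shown that it exceeds $2.$ This subspace has
codimension $j,$ hence $\lambda_j(M,g_t)>2.$ The area is unchanged.
$\Box$

\section{Second variation at a flat torus}\label{flat}

Let $(\mathbb{T}^2,g)$ be flat. Its eigenfunctions are
$e_\xi=e^{i(\xi_1x+\xi_2y)},$ with eigenvalue $|\xi|^2,$ where $\xi$
runs through a lattice $L.$ After an isometry and a rescaling, $L$ has
a basis
\begin{equation}\label{basis}
\gamma=(0,2),\quad(\delta,\alpha),\qquad
\delta>0,\quad0\leqslant\alpha\leqslant1,\quad
\delta^2+\alpha^2\geqslant4.
\end{equation}
In particular, $\lambda_1=4$ and $\delta^2\geqslant3.$ We fix an
eigenvalue $r^2,$ $r\geqslant2,$ and put
\begin{gather*}
C=\{\xi\in L:|\xi|=r\},\qquad H=\{|\xi_2|:\xi\in C\},\\
F=\{l\in\mathbb{Z}:1\leqslant l\leqslant r,\ l\notin H\}.
\end{gather*}
The multiplicity of $r^2$ is $\nu=\#C.$ We call the elements of $H$
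heights.

\begin{Proposition}\label{second}
Suppose that there are numbers $b\in\mathbb{R}$ and $a_l\geqslant0,$
$l\in F,$ such that
\begin{equation}\label{positive}
b\,(2s^2-r^2)-\sum_{l\in F}\frac{a_l}{l^2-s^2}>0
\quad\text{for all }s\in H.
\end{equation}
Then $g$ is not locally maximal for $\Lambda_j,$ where $j=N(r^2).$
\end{Proposition}

\noindent{\bf Proof.} Choose real $c_l$ with $r^4c_l^2=2a_l$ and
consider the metrics
$$
g_t=(1+t\rho_1+t^2\rho_2)\big(e^{bt^2}dx^2+e^{-bt^2}dy^2\big),
$$
where
$$
\rho_1=2\sum_{l\in F}c_l\cos2ly,\qquad
\rho_2=2\sum_{h\in H\cap\mathbb{Z},\ h>0}p_h\cos2hy.
$$
The real numbers $p_h$ will be chosen below. These functions are defined
on the torus because $\gamma\in L.$ They have zero mean, so the area does
not depend on $t.$

It is enough to show that, for small $t\ne0,$ the self-adjoint operator
$$
A_t=-e^{-bt^2}\partial_x^2-e^{bt^2}\partial_y^2
-r^2(1+t\rho_1+t^2\rho_2)
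$$
has exactly $j$ negative eigenvalues and no kernel. Indeed, its
quadratic form is $\int(|df|^2_{g_t}-r^2f^2)\,dA_{g_t},$ so this implies
$\lambda_j(\mathbb{T}^2,g_t)>r^2.$

Let $P$ be the orthogonal projection onto the span of the $e_\xi,$
$\xi\in C.$ Let $G$ be the inverse of $\Delta-r^2$ on the orthogonal
complement of this span. If $\xi$ and $\xi\pm l\gamma$ both belong to
$C$ and $l\geqslant1,$ then $l=|\xi_2|\in H.$ Therefore $P\rho_1P=0.$

For small $t$ the compression of $A_t$ to the complement is invertible
and has $j$ negative eigenvalues. The corresponding Schur complement is
the finite Hermitian matrix $t^2K+O(t^3),$ where
$$
K=bP(\partial_x^2-\partial_y^2)P-r^2P\rho_2P-r^4P\rho_1G\rho_1P.
$$
It remains to make $K$ positive definite.

The matrix $K$ can couple two distinct points of $C$ only if they differ
by a multiple of $\gamma.$ Such points have the form $(\xi_1,h)$ and
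$(\xi_1,-h),$ where $h$ is a positive integer in $H.$ On the line
through them, $G$ multiplies $e_\eta$ by $(\eta_2^2-h^2)^{-1}.$ Hence
the corresponding entry of $P\rho_1G\rho_1P$ is real and depends only on
$h.$ The corresponding entry of $P\rho_2P$ is $p_h.$ We choose the
numbers $p_h$ so that all off-diagonal entries of $K$ vanish.

The diagonal entry at $\xi\in C,$ with $s=|\xi_2|,$ equals
$$
b(\xi_2^2-\xi_1^2)-r^4\sum_{l\in F}c_l^2
\left(\frac{1}{4l(l+s)}+\frac{1}{4l(l-s)}\right).
$$
This is the left-hand side of~\eqref{positive}, so $K>0.$ $\Box$

\section{Heights of lattice points on the circle}

For $s>0$ we introduce the interval
$$
I(s)=\big((\lceil s\rceil-1)^2,\ s^2\,\big],
$$
and we set $I(0)=\emptyset.$ Its length satisfies
\begin{equation}\label{length}
|I(s)|=s^2\quad(s\leqslant1),\qquad
|I(s)|\leqslant2s-1\quad(s\geqslant1).
\end{equation}

\begin{Proposition}\label{cover}
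Let the flat metric $g$ be locally maximal for $\Lambda_j,$ where
$j=N(r^2).$ Then $\min H\leqslant1$ and
\begin{equation}\label{half}
\Big|\bigcup_{s\in H}I(s)\Big|\geqslant\frac{r^2}{2}.
\end{equation}
\end{Proposition}

\noindent{\bf Proof.} As $b$ and the $a_l\geqslant0$ vary, the left-hand
sides of~\eqref{positive} form a convex cone in $\mathbb{R}^H.$ By
Proposition~\ref{second} this cone misses the open positive orthant. A
separating hyperplane gives weights $w_s\geqslant0$ with sum $1$ such
that
\begin{equation}\label{weights}
\sum_{s\in H}w_ss^2=\frac{r^2}{2},\qquad
\phi(l^2)\geqslant0\quad\text{for all }l\in F,
\end{equation}
where
$$
\phi(u)=\sum_{s\in H}\frac{w_s}{u-s^2}.
$$
If all heights exceeded $1,$ we would have $1\in F$ and $\phi(1)<0.$
This proves the first assertion.

Let $\sigma_1<\dots<\sigma_p$ be the heights with positive weight. The
function $\phi$ decreases from $+\infty$ to $-\infty$ between
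consecutive poles. It therefore has one zero $z_i$ in each interval
$(\sigma_i^2,\sigma_{i+1}^2),$ and
$$
\phi(u)=\frac{(u-z_1)\cdots(u-z_{p-1})}
{(u-\sigma_1^2)\cdots(u-\sigma_p^2)}.
$$
Comparing the coefficients of $u^{-2}$ at infinity, we obtain
$$
\sum_{s\in H}w_ss^2=\sigma_1^2+\sum_{i=1}^{p-1}(\sigma_{i+1}^2-z_i).
$$
The right-hand side is the length of the set
$$
U=\{u>0:\phi(u)<0\}
=(0,\sigma_1^2)\cup\bigcup_{i=1}^{p-1}(z_i,\sigma_{i+1}^2).
$$
By~\eqref{weights} we have $|U|=r^2/2.$

Take $u\in U.$ Let $\sigma^2$ be the right endpoint of the component of
$U$ that contains $u,$ and let $l=\lceil\sqrt u\,\rceil.$ If
$\sigma\leqslant l,$ then $\lceil\sigma\rceil=l$ and $u\in I(\sigma).$
If $\sigma>l,$ then $l^2$ lies in the same component as $u,$ so that
$\phi(l^2)<0.$ Since $l<\sigma\leqslant r,$ condition~\eqref{weights}
forces $l\in H,$ and $u\in I(l).$ Thus $U$ is covered by the intervals
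$I(s),$ $s\in H.$ $\Box$

The next bound is Jarn\'{\i}k's~\cite{Jarnik}. We include the proof in
order to fix the constant.

\begin{Proposition}\label{Jarnik}
If $\nu\geqslant3,$ then $\nu^3\leqslant4\pi^3r^2/\delta.$
\end{Proposition}

\noindent{\bf Proof.} Take three consecutive points of $C,$ separated by
angles $\theta_1$ and $\theta_2,$ and put $\theta=\theta_1+\theta_2.$
They span a triangle of area
$$
2r^2\sin\frac{\theta_1}{2}\sin\frac{\theta_2}{2}\sin\frac{\theta}{2}
\leqslant\frac{r^2\theta^3}{16}.
$$
The lattice $L$ has covolume $2\delta,$ so this area is at least
$\delta.$ Hence $\theta\geqslant(16\delta/r^2)^{1/3}.$ The sum of the
angles $\theta$ over all $\nu$ consecutive triples is $4\pi.$ $\Box$

\section{Proof of the Theorem}

By Proposition~\ref{lowest} we may assume that $k$ is the first index
at which the eigenvalue occurs.

\subsection{Case of multiplicity at most four}

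Let $\nu\leqslant4$ and normalize $\lambda_k=2.$
Proposition~\ref{immersion} gives an isometric minimal immersion into
$\mathbb{S}^d$ with $d\leqslant3,$ whose coordinates are linearly
independent. If $d=2,$ it is a covering map. Then $(M,g)$ is the round
sphere and $2$ is its first eigenvalue. If $d=3,$ the immersion is not
totally geodesic and $\nu=4,$ which contradicts
Proposition~\ref{ascent}.

It remains to check that the eigenvalue $2$ has multiplicity four on a
Lawson surface $\tau_{m,m'},$ where $m$ and $m'$ are coprime. This is
clear for the Clifford torus. For the other surfaces we use the
separation of variables in~\cite[Sections 2, 5 and 6]{Pen}. It shows
that an eigenfunction $\varphi(y)e^{\pm ilx}$ with eigenvalue $2$ comes
from one of the three Lam\'e functions of degree one, and that these
give
$$
l=m,\qquad l=m',\qquad l=\sqrt{m^2+m'^2}.
$$
The first two values produce the four coordinate functions. On a Lawson
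torus both $m$ and $m'$ are odd, so the third value is not an integer.
On a Lawson Klein bottle the third Lam\'e function is even in $y,$ so it
requires an even $l,$ whereas $m^2+m'^2$ is odd. This proves part (1).

\subsection{Case of a flat torus}

We use the notation of Section~\ref{flat}, with $r^2=\lambda_k.$
By~\eqref{length}, every interval $I(s),$ $s\in H,$ has length at most
$2r.$ Hence~\eqref{half} gives $\#H\geqslant r/4.$ Each height belongs
to at least two points of $C,$ so
$$
\nu\geqslant\frac r2=\sqrt{\lambda_k/\lambda_1}.
$$
The number $\nu$ is even, so $\nu\geqslant6$ by part (1).
Proposition~\ref{Jarnik} now yields
\begin{equation}\label{effective}
r\delta\leqslant32\pi^3.
\end{equation}

Since $r\geqslant2$ and $\delta\geqslant\sqrt3,$ both $r$ and $\delta$
are bounded. Hence so are the integer coordinates of the points of $C$
in the basis~\eqref{basis}. The set $C$ contains three pairwise
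non-proportional vectors of equal length. A binary quadratic form is
determined by its values on three such vectors, so their integer
coordinates determine the lattice up to similarity. This leaves finitely
many lattices, and for each of them finitely many eigenvalues. Part (2)
is proved.

\subsection{Case of a flat torus with multiplicity six}

The $n$-th row of $L$ consists of the points $(n\delta,n\alpha+2l),$
$l\in\mathbb{Z}.$ We call a row $n\geqslant0$ active if it meets $C.$
Its height is then
$$
s_n=\sqrt{r^2-n^2\delta^2},\qquad s_n\equiv\pm n\alpha\pmod2.
$$
Row $0$ is active exactly when $r$ is an even integer, and then it
contributes one pair $\pm\xi$ to $C.$ An active row $n\geqslant1$
contributes two pairs if $s_n$ is a positive integer, and one pair
otherwise. Since $\nu=6,$ there are two or three active rows.

Let $m$ be the number of the last active row and let $\sigma=s_m.$ By
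Proposition~\ref{cover} we have $\sigma\leqslant1.$ The other heights
are at least $\sqrt3.$

\smallskip\noindent{\em Two active rows.} By~\eqref{length}
and~\eqref{half} we have $r^2/2\leqslant1+(2r-1).$ Hence $r\leqslant4$
and $m\leqslant2.$

If $m=1,$ then row $0$ is active and row $1$ contributes two pairs. Thus
$r\in\{2,4\},$ $\sigma=\alpha=1$ and $\delta^2=r^2-1.$ These are the
tori $T_1$ and $T_2,$ with $r^2=\lambda_1$ and $r^2=\lambda_3$
respectively.

Let $m=2.$ Suppose first that row $2$ contributes two pairs. Then
$\sigma=1$ and $\alpha=1/2,$ so $\delta^2\geqslant15/4$ and
$r^2=4\delta^2+1\geqslant16.$ Hence $r=4$ and $\delta^2=15/4.$ But then
$C$ contains both $(0,4)$ and $(\delta,-7/2),$ and there are three
active rows.

Otherwise row $1$ contributes two pairs. Then $\alpha\in\{0,1\}$ and
$\sigma=0,$ so $s_1=\sqrt3\,r/2$ is an integer between $3$ and
$2\sqrt3.$ Thus $s_1=3$ and $r^2=12,$ and~\eqref{half} reads
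$5\geqslant6,$ which is false.

\smallskip\noindent{\em Three active rows.} Each active row contributes
one pair. Hence $\sigma<1,$ and $s_n$ is not an integer for an active
row $0<n<m.$ From $r^2/2\leqslant1+2(2r-1)$ we get $r^2<60,$ and so
$2\leqslant m\leqslant4.$

Suppose that row $0$ is active, so that $r\in\{4,6\}.$ If $r=4,$ then
$m=2$ and $3<s_1<4.$ The union in~\eqref{half} then has length
$\sigma^2+7<8.$ If $r=6,$ then $m\leqslant3.$ The middle height is
either $s_1>5,$ in which case $I(s_1)\subset I(6),$ or $s_2$ with
$s_2^2=20+4\sigma^2/9,$ in which case $|I(s_2)|<5.$ The union then has
length less than $1+11+5<18.$ Both values of $r$ are excluded.

Thus row $0$ is not active, and $m\in\{3,4\}.$ If $m=4,$ then
$48\leqslant r^2<60,$ and
$$
21\leqslant s_3^2<27,\qquad 36\leqslant s_2^2<45.3,\qquad
45\leqslant s_1^2<57.
$$
For active rows this gives $|I(s_3)|\leqslant9,$ $|I(s_2)|<9.3$ and
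$|I(s_1)|\leqslant13.$ The union has length less than $1+9.3+13<24,$
contrary to~\eqref{half}.

Finally let $m=3,$ so that the active rows are $1,2,3$ and
$$
r^2=9\delta^2+\sigma^2,\qquad s_1^2=8\delta^2+\sigma^2,\qquad
s_2^2=5\delta^2+\sigma^2.
$$
Let $p$ and $p'$ be the integer parts of $s_1$ and $s_2.$ Then
$4\leqslant p\leqslant7$ and $p'\geqslant3.$ Inequality~\eqref{half}
implies
$$
p^2+p'^2\leqslant\frac{17}{2}\delta^2+\frac52\sigma^2
=\frac{17}{16}s_1^2+\frac{23}{16}\sigma^2
=\frac{17}{10}s_2^2+\frac45\sigma^2.
$$
Therefore
$$
p^2+p'^2<\frac{17}{16}(p+1)^2+\frac32,\qquad
p^2+p'^2<\frac{17}{10}(p'+1)^2+\frac45.
$$
The first inequality gives $p'\leqslant4,$ and gives $p'=3$ when
$p\leqslant5.$ The second gives $p\leqslant5$ when $p'=4,$ and $p=4$
when $p'=3.$ Hence $(p,p')=(4,3).$

Now $\sqrt{24}\leqslant s_1<5,$ so $s_1=4+\alpha$ with $0.89<\alpha<1.$
The congruences for rows $2$ and $3$ give $s_2=2+2\alpha$ and
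$\sigma=3\alpha-2.$ It follows that
$$
3\delta^2=s_1^2-s_2^2=12-3\alpha^2,\qquad
5\delta^2=s_2^2-\sigma^2=20\alpha-5\alpha^2.
$$
These equations force $\alpha=1,$ a contradiction.

\smallskip
So only $T_1$ and $T_2$ remain. For the torus $T_q$ we have $\alpha=1$
and $\delta^2=4q^2-1,$ and the eigenvalue $\lambda_{2q-1}=4q^2$ has
multiplicity six. Hence $T_q$ is not locally maximal for
$\Lambda_{2q-1}$ when $q\geqslant3.$ This proves part (3). $\Box$

\end{document}
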